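# Exact spinons and an isolated spinon band in the $S=1/2$ zigzag ladder with Möbius boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Möbius zigzag ladder has an isolated single-spinon band at and near the Majumdar–Ghosh point. The key is a four-spin coupling that makes the spinon exact. With this coupling, every odd ring of $N\ge5$ spins has one doublet of energy $(5+4\cos2k)/12$ at each momentum $k$, and all other levels are at least $1/4$. The gap of even rings tends to exactly $1/6$, twice the spinon gap. An operator inequality transfers these bounds to the Heisenberg ladder at the Majumdar–Ghosh point for every $N$. For nearby couplings and momenta around the band bottom, we show that the levels fall on one smooth curve, with corrections smaller than any power of $1/N$. We also obtain an exact change from a single well to a double well in a finite-range extension of the model.

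---

The antiferromagnetic $S=1/2$ zigzag ladder is the standard example of a magnet in which frustration opens a gap by breaking translation symmetry. At the Majumdar–Ghosh (MG) point its ground states are two products of singlets [1]. The elementary excitation is expected to be the spinon, a domain wall between these two patterns that carries spin $1/2$ [2].

Okunishi and Maeshima [3] studied the spinon under the Möbius boundary condition (MBC). The ladder then becomes a ring with an odd number of spins, which contains a wall and still has a conserved momentum. Diagonalizing up to 27 spins, they found that the lowest levels lie on one size-independent curve below a continuum. They also found that the curve becomes a double well as the frustration grows, and that the gap under the ordinary periodic boundary condition (PBC) is twice its minimum.

In this letter we replace the numerical evidence by proofs. We first find a nearby Hamiltonian whose spinon is exact, and bound the rest of its spectrum sharply by a maximum principle over dimer patterns. From this we derive the isolated band of the Heisenberg ladder. We then treat the double well and the PBC.

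On a ring of $N\ge5$ sites, odd for the MBC and even for the PBC, let

$$
{\cal H}(\alpha,\lambda)=\sum_j\Big[\vec S_j\cdot\vec S_{j+1}+\alpha\,\vec S_j\cdot\vec S_{j+2}+\tfrac38-\lambda W_j\Big],
\tag{1}
$$

$$
W_j=\big(\tfrac14-\vec S_{j-1}\cdot\vec S_{j+2}\big)\big(\tfrac38\cdot 2+\vec S_j\cdot\vec S_{j+1}\big).
$$

The operator $W_j$ projects the outer pair of four consecutive spins onto a singlet and the inner pair onto a triplet. The ladder of Ref. [3] is $\lambda=0$, up to the constant $3N/8$. We write

$$
H_0={\cal H}(\tfrac12,0)=\tfrac34\sum_jP_j,\qquad H_*={\cal H}(\tfrac12,\tfrac13),
$$

where $P_j$ projects the sites $j-1,j,j+1$ onto spin $3/2$. Since $W_j\ge0$, we have $H_0\ge H_*$.

Before stating the results, we recall what is known. The spinon of $H_0$ has been studied variationally [2,4,5] and numerically [3,5–7], but these calculations bound neither its energy from below nor its distance from the other levels. The gap of even MG chains is rigorous [8] and stable under perturbations [9,10]. General methods give lower bounds on gaps above a frustration-free ground state [11], which the odd ring does not have. Exact spinons are known in gapless isotropic chains [12]. Four-spin couplings were tuned to give exact excitations above a unique ladder ground state in Ref. [13], where their position in the spectrum was checked numerically. Tuning a model so that a wall performs an exact random walk is also familiar from stochastic particle systems [14]. To our knowledge, the solvable point $H_*$ and the bounds below are new.

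We begin with the MBC. Put $n=(N-1)/2$. Let $|x\rangle$ have a spin $\sigma$ at $x$ and singlets $(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$ on $(x+1,x+2),\dots,(x-2,x-1)$. We suppress the label $\sigma$. For $k\in2\pi\mathbb Z/N$ let

$$
|k\rangle=N^{-1/2}\sum_xe^{ikx}|x\rangle .
$$

These are the trial states of Shastry and Sutherland [2]. Denote their span by ${\cal V}$. For even $N$, let ${\cal V}$ be the span of the two dimer states $\Omega_\pm$.

**Theorem 1.** *For every odd $N\ge5$, each $|k\rangle$ is nonzero and*

$$
H_*|k\rangle=\varepsilon(k)|k\rangle,\qquad \varepsilon(k)=\frac{5+4\cos2k}{12}.
\tag{2}
$$

*On ${\cal V}^\perp$ one has $H_*\ge1/4$. In particular, the ground space consists of exactly two doublets, at the momenta nearest to $\pm\pi/2$.*

The curve (2) has no finite-size correction, and the threshold $1/4$ is three times its minimum.

*Proof.* Call $(b,b+1)$ the bond $b$, and let $e_b=\frac12-2\vec S_b\cdot\vec S_{b+1}$ be twice its singlet projector. These operators satisfy the Temperley–Lieb relations $e_b^2=2e_b$ and $e_be_{b\pm1}e_b=e_b$, and they commute on disjoint bonds. Hence

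$$
e_bu=2u\quad\Longrightarrow\quad e_be_{b\pm1}u=u,\qquad\|e_{b\pm1}u\|=\|u\|.
\tag{3}
$$

Define $K=\sum_bh_b$, where

$$
h_b=3-2e_b-\tfrac12(e_{b-1}+e_{b+1})+\tfrac12\{e_b,\,e_{b-1}+e_{b+1}\}-\tfrac12(e_{b-1}e_be_{b+1}+e_{b+1}e_be_{b-1}).
\tag{4}
$$

Substituting (3) gives three rules.

- (i) If $e_bu=2u$, then $h_bu=0$.
- (ii) If $e_{b-1}u=2u$, then $h_bu=\big(\frac52-e_b-e_{b+1}+\frac12[e_b,e_{b+1}]\big)u$. The mirror image also holds.
- (iii) If $e_{b-1}u=e_{b+1}u=2u$, then $h_bu=0$.

Let $Q_b$ project the sites $b-1,\dots,b+2$ onto spin 2. We claim that

$$
\tfrac92(P_b+P_{b+1})-4W_b=h_b+6Q_b .
\tag{5}
$$

Four spins contain two singlets, three triplets and a quintet. Both sides vanish on the states in (i) and (iii), which account for both singlets and one triplet. Represent the other three multiplets by the amplitudes for the position of one down spin. The eigenvalues are:

| State | $P_b+P_{b+1}$ | $W_b$ | $h_b$ | $Q_b$ |
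|---|---|---|---|---|
| $(1,0,0,-1)$ | $4/3$ | 1 | 2 | 0 |
| $(1,-1,-1,1)$ | $2/3$ | 0 | 3 | 0 |
| $(1,1,1,1)$ | 2 | 0 | 3 | 1 |

This proves (5) and shows that $h_b\ge0$. Summing over $b$,

$$
12H_0\ \ge\ 12H_*=K+6\sum_bQ_b\ \ge\ K .
\tag{6}
$$

Any four consecutive sites of $|x\rangle$ contain a singlet, so $Q_b|x\rangle=0$. By (i) and (iii), only $h_{x-1}$ and $h_x$ fail to annihilate $|x\rangle$. Their commutator terms in (ii) cancel. Since $e_x|x\rangle=-|x+2\rangle$ and $e_{x-1}|x\rangle=-|x-2\rangle$, we obtain

$$
12H_*|x\rangle=(5-2e_{x-1}-2e_x)|x\rangle=5|x\rangle+2|x-2\rangle+2|x+2\rangle .
\tag{7}
$$

This gives (2). Contracting singlets gives $\langle x|x+2j\rangle=(-1/2)^{|j|}$ for $|j|\le n$, and therefore

$$
\langle k|k\rangle=\frac{3\,[1+2(-1/2)^n\cos k]}{5+4\cos2k}>0 .
\tag{8}
$$

The bound on ${\cal V}^\perp$ follows from (6) and the next lemma. The last assertion follows because $5-4\cos(\pi/N)<3$. ∎

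**Lemma.** *Let $N\ge5$. On states of total spin $S$, $K\ge2S$. On ${\cal V}^\perp$, $K\ge m_0$, where $m_0=3$ for odd $N$ and $m_0=2$ for even $N$.*

*Proof.* The argument is a version of Gershgorin's, with subspaces in place of basis vectors. Let $K\psi=E\psi$, with $S^z\psi=S\psi$. A *pattern* $D$ is a set of disjoint bonds, and $\Pi_D=\prod_{b\in D}(e_b/2)$ projects onto singlets on all of them.

Choose $D$ to maximize $6^{|D|/2}\|\Pi_D\psi\|$. Scale $\psi$ so that $v=\Pi_D\psi$ has norm one. Maximality gives

$$
|\langle\psi,u\rangle|\le6^{(|D|-|D'|)/2}\|u\|\qquad\text{for }u\in\operatorname{ran}\Pi_{D'},
\tag{9}
$$

$$
\|\tfrac12e_bv\|\le6^{-1/2}\qquad\text{if the bond }b\text{ is disjoint from all bonds of }D .
\tag{10}
$$

Call $e_b$, $e_be_{b\pm1}$ and $e_be_{b\pm1}e_{b\pm2}$ *words*. Each has norm 2, by (3). A word $w$ acting only on uncovered sites commutes with $\Pi_D$. Applying (10) at both of its ends gives

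$$
|\langle\psi,wv\rangle|=|\langle v,wv\rangle|\le\tfrac13 .
\tag{11}
$$

We now estimate $E=\langle\psi,Kv\rangle$. The operator $K$ equals $3N$ plus words whose coefficients have total modulus $6N$. If $D$ is empty, (11) gives $E\ge N$, which suffices.

Otherwise, divide the uncovered sites into maximal runs. By (i) and (iii), only bonds touching a run contribute to $Kv$, and each of them touches exactly one run. Label a run $1,\dots,r$, so that the bonds $-1$ and $r+1$ belong to $D$. Then $E$ is the sum over runs of

$$
c=\operatorname{Re}\langle\psi,K_{\rm run}v\rangle,\qquad K_{\rm run}=h_0+\dots+h_r .
$$

*Case $r=1$.* By (ii), $K_{\rm run}v=(5-2e_0-2e_1)v$. The vector $e_0v$ has norm one and lies in the range of $\Pi_{D'}$, where $D'$ is $D$ with the bond $-1$ replaced by $0$. The vector $e_1v$ is treated in the same way. By (9), $c\ge5-2-2=1$.

*Case $r=2$.* Let $v'=(1-e_1/2)v$ be the triplet part of $v$ on the run, and put $t=\|v'\|$. By (10), $t^2\ge5/6$. Rules (i) and (iii) show that $K_{\rm run}$ annihilates $v-v'$. Using $e_1v'=0$ in (4) and (ii), we find

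$$
K_{\rm run}v=\Big[8-\tfrac32(e_0+e_2)-\tfrac12(e_2e_1e_0+e_0e_1e_2)\Big]v' .
\tag{12}
$$

We have $\langle\psi,v'\rangle=t^2$, and each of the four words maps $v'$ to a vector of norm $t$. A one-letter word moves one dimer. A three-letter word removes the two flanking dimers and creates one. Thus (9) gives

$$
c\ge8t^2-(3+\sqrt6)\,t\ge2t^2,
$$

because $6t\ge\sqrt{30}>3+\sqrt6$.

*Case $r\ge3$.* Use (ii) for $h_0$ and $h_r$, and (4) for the other terms. Then $K_{\rm run}v=(3r+2+X+Y+Y')v$, where

$$
X=-\tfrac72(e_1+e_{r-1})-3\sum_{b=2}^{r-2}e_b+\sum_{b=1}^{r-2}\{e_b,e_{b+1}\}-\tfrac12\sum_{b=2}^{r-2}(e_{b-1}e_be_{b+1}+{\rm h.c.}),
$$

$$
Y=e_0\big(-\tfrac32+e_1-\tfrac12e_1e_2\big)-\tfrac12e_2e_1e_0 ,
$$

and $Y'$ is the mirror image of $Y$. The coefficients in $X$ have total modulus $6r-9$. By (11), its contribution has modulus at most $2r-3$.

The bracket in $Y$ preserves $\operatorname{ran}\Pi_D$. It maps $v$ to a vector of norm at most $\frac32+6^{-1/2}$, because $\|e_1-\frac32\|=\frac32$ and $\|e_1e_2v\|=\|e_2v\|$. On $\operatorname{ran}\Pi_D$, both $e_0$ and $e_2e_1e_0$ preserve norms and move one dimer. Hence $Y$ and $Y'$ each contribute at most $2+6^{-1/2}$ in modulus, and

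$$
c\ge3r+2-(2r-3)-4-2/\sqrt6>r .
$$

In all three cases $c\ge2\langle v,S^z_{\rm run}v\rangle$. The dimers carry no spin, so summing over runs gives $E\ge2S$.

Finally, ${\cal V}^\perp$ is invariant under $K$ and rotations, so we may take $\psi\in{\cal V}^\perp$. Then $\Pi_{D'}\psi=0$ for every pattern with fewer than $m_0$ uncovered sites. Thus $D$ leaves $m\ge m_0$ sites uncovered. If $m=m_0$, a run of length two has no singlet part, so $t=1$ and $E\ge m_0$. Otherwise $m\ge m_0+2$, and $E\ge5m/6>m_0$. ∎

Let us next return to the Heisenberg ladder, without the four-spin term. Define

$$
\omega_N(k)=\frac{5+4\cos2k}{8\,[1+2(-1/2)^n\cos k]} .
$$

**Theorem 2.** *Let $N\ge5$ be odd. At each momentum $k$, the MG Hamiltonian $H_0$ has at most one multiplet below $1/4$. If $\omega_N(k)<1/4$, it has exactly one. This multiplet has $S=1/2$. Its energy $E$ and its squared overlap $Z$ with the normalized state $|k\rangle$ satisfy*

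$$
\varepsilon(k)\le E\le\omega_N(k),\qquad Z\ge\frac{1/4-\omega_N(k)}{1/4-\varepsilon(k)} .
$$

*Proof.* The sector with momentum $k$ and $S^z=1/2$ contains one vector from each multiplet of that momentum, and it meets ${\cal V}$ in one dimension. By (6), Theorem 1 and the min–max principle, its second level is at least $1/4$. The lemma puts all levels with $S\ge3/2$ at or above $1/4$.

Since $P_y|x\rangle=0$ for $y\ne x$ and $\langle x|P_x|x\rangle=1/2$, we have $\langle x|H_0|y\rangle=\frac38\delta_{xy}$. By (8), the mean energy of $|k\rangle$ is $\omega_N(k)$. The remaining assertions follow from

$$
\omega_N(k)\ge E\ge Z\varepsilon(k)+(1-Z)/4 .\qquad∎
$$

For large $N$ the condition becomes $\cos2k<-3/4$. It holds within about $0.115\pi$ of $\pm\pi/2$. This is nearly the whole range, about $0.125\pi$, in which Ref. [5] resolves the branch numerically. At the band bottom, as $N\to\infty$, the spinon is separated from the next level by at least $1/8$, and $Z$ is at least $3/4$.

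We now extend the result to an interval of $\alpha$ and prove the collapse onto a single curve. Let $\bar e_\alpha$ be the ground-state energy per site of ${\cal H}(\alpha,0)$ in the infinite-length limit. We write $O(N^{-\infty})$ for a quantity smaller than every inverse power of $N$.

**Theorem 3.** *Fix $1<a<2$ and let $I=\{k:5+4\cos2k\le a\}$. There is $\delta>0$ such that, for $|\alpha-\frac12|<\delta$, the following holds with a smooth function $\varepsilon_\alpha$ on $I$. For all large odd $N$ and every allowed $k\in I$, the lowest level of ${\cal H}(\alpha,0)$ with momentum $k$ is a single doublet, of energy*

$$
N\bar e_\alpha+\varepsilon_\alpha(k)+O(N^{-\infty}).
$$

*The error is uniform in $k$, and the next level with that momentum is at least $(2-a)/16$ higher.*

The proof uses two published tools. Below, $C$ denotes constants independent of $N$, $r$ and $\alpha$.

First, the open MG chain on $[-r,r]$ has a gap at least $\gamma_0>0$, uniformly in $r\ge1$. Its kernel is spanned by the two dimer coverings with a free end spin [8]. Let $G_r$ project onto this kernel.

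Second, we use the spectral flow [15] with gap parameter $\gamma=1/12$. It is built from a real function $w(t)$ of integral one and almost exponential decay, whose Fourier transform vanishes outside $(-\gamma,\gamma)$. On every ring it gives unitaries $U(\alpha)$ that commute with translations and rotations, with $U(\frac12)=1$. Suppose an even ring satisfies the *gap condition*: its two lowest levels stay at least $\gamma$ below the third for all couplings between $\frac12$ and $\alpha$. Then $U$ maps ${\cal V}$ onto the span of those two levels.

With ${\cal H}={\cal H}(\alpha,0)$, put

$$
A^N(\alpha)=U^\dagger\!\int\! dt\,w(t)\,e^{it{\cal H}}\ell\,e^{-it{\cal H}}\,U,\qquad
\ell=\tfrac12\sum_{j=0,1}\big[\tfrac34P_j+(\alpha-\tfrac12)\vec S_{j-1}\cdot\vec S_{j+1}\big].
$$

The translates of $A^N$ sum to $U^\dagger{\cal H}U$. The quasi-locality estimates for the dynamics and the flow [15,16] hold with or without a gap. For $0\le\alpha\le1$ they give Hermitian, rotation-invariant operators $A_r(\alpha)$ on $[-r,r]$, independent of $N$, such that

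$$
\|A^N(\alpha)-A_r(\alpha)\|\le Ce^{-\sqrt r}\quad(r\le N/4),\qquad
\|A_r(\alpha)-A_r(\tfrac12)\|\le C|\alpha-\tfrac12| .
\tag{13}
$$

One may take for $A_r$ the normalized partial trace of the infinite-length limit of $A^N$.

We also use an elementary *overlap bound*. If two unit vectors carry opposite dimer patterns on $2j+1$ consecutive sites, their overlap is at most $2^{-j}$ in modulus.

*Proof of Theorem 3. Step 1: comparison with $H_0$.* We adapt the method of Refs. [9,10] so that it applies to odd rings as well. Let $\bar e$ be the limit of the expectation of $A_r(\alpha)$ in a dimer state. Define

$$
B_r=A_r(\alpha)-\bar e-A_r(\tfrac12),\qquad \hat B_r=(1-G_r)B_r(1-G_r),\qquad \Phi_r=\hat B_r-\hat B_{r-1},
$$

with $\hat B_0=0$. Since $G_r\le G_{r-1}$, we have $\Phi_rG_r=0$.

Suppose a large even ring of length $M$ satisfies the gap condition. The support property of $w$ implies that $A^M$ preserves ${\cal V}$. Its expectations in $\Omega_+$ and $\Omega_-$ are equal, because $\ell$ averages two adjacent terms. By (13) and the overlap bound, they differ from $\bar e$ by at most $Ce^{-\sqrt{M/4}}$, and the off-diagonal element is at most of that size. Also $A^M(\frac12)\Omega_\pm=0$. Hence $\|B_r\Omega_\pm\|\le Ce^{-\sqrt r}$ for $r\le M/4$.

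The reduced density matrices of $\Omega_\pm$ on $[-r,r]$ sum to at least $\frac12(1-2^{-r})G_r$. It follows that

$$
\|B_rG_r\|\le Ce^{-\sqrt r},\qquad \|\Phi_r\|\le C\min\big(|\alpha-\tfrac12|,\,e^{-\sqrt r}\big).
$$

Let $\tilde H$ be $H_0$ plus all translates of the $\Phi_r$ with $r\le N/4$. Each $\pm\Phi_r$ is bounded by $\|\Phi_r\|/\gamma_0$ times the open MG Hamiltonian on its support. For both $N=M$ and $N=M-1$ we therefore have

$$
U^\dagger{\cal H}U=N\bar e+\tilde H+O(N^{-\infty}),\qquad(1-\eta)H_0\le\tilde H\le(1+\eta)H_0 .
\tag{14}
$$

Here $\eta=C\sum_rr\min(|\alpha-\frac12|,e^{-\sqrt r})$, which tends to zero as $\alpha\to\frac12$.

Choose $\delta$ so that $\eta\le1/4$. By the lemma, the even-ring gap of $H_0$ is at least $1/6$. Thus, whenever the gap condition holds and $M$ is large, (14) improves the separation to $1/8-O(M^{-\infty})>\gamma$. By continuity in $\alpha$, the condition holds throughout $|\alpha-\frac12|<\delta$. So (14) holds for all large $N$, and $\bar e=\bar e_\alpha$.

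*Step 2: isolation.* Apply Theorem 2 and min–max to $\tilde H$ at momentum $k\in I$. The lowest multiplet lies at or below $(1+\eta)a/8+o(1)$. All other multiplets, and all states with $S\ge3/2$, lie at or above $(1-\eta)/4$. Decreasing $\delta$ gives the stated separation. Since $\tilde H\ge0$, the same bounds keep the weight of the lowest doublet in $|k\rangle$ bounded away from zero.

*Step 3: the curve.* We apply a spectral filter, in the spirit of Ref. [17]. Take a fixed $\chi\in C_c^\infty(\mathbb R)$ that equals one on the lower range of Step 2 and zero on the upper range. The lowest energy of $\tilde H$ at momentum $k$ is

$$
\frac{\langle k|\tilde H\chi(\tilde H)|k\rangle}{\langle k|\chi(\tilde H)|k\rangle}.
\tag{15}
$$

The denominator is bounded below, by Step 2 and (8). It remains to show that, for each $f\in C_c^\infty$,

$$
\langle k|f(\tilde H)|k\rangle=\sum_{|y|<N/2}e^{-iky}\langle y|f(\tilde H)|0\rangle
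\tag{16}
$$

equals a fixed smooth function of $k$ up to $O(N^{-\infty})$. On the right, $|0\rangle$ and $|y\rangle$ are position states.

For $R\le N/8$, let $\tilde H_R$ contain the terms supported in $[-R,R]$. It does not depend on $N$. Let $H'$ contain the terms whose support avoids the site $0$. Each of them annihilates $|0\rangle$, so

$$
e^{it\tilde H}|0\rangle=e^{it\tilde H}e^{-itH'}|0\rangle .
$$

The unitary on the right is the interaction-picture evolution generated by the terms touching $0$. By the Lieb–Robinson bound [16], restricting it to $[-R,R]$ changes it by at most $Ce^{C|t|-\sqrt R/C}$. Integrate against the Fourier transform of $f$, splitting the integral at $|t|=R^{1/4}$. This gives

$$
\big\|[f(\tilde H)-f(\tilde H_R)]\,|0\rangle\big\|=O(R^{-\infty}),
\tag{17}
$$

uniformly in $N$.

For even $y$, the states $|0\rangle$ and $|y\rangle$ differ only between $0$ and $y$. Thus $\langle y|f(\tilde H_R)|0\rangle$ does not depend on $N$, and by (17) it converges to a limit $f_y$ with error $O(R^{-\infty})$. Taking $R=|y|/2$ and using the overlap bound gives $f_y=O(|y|^{-\infty})$.

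For odd $y$, the two states have opposite patterns along the longer arc. With $R=\lfloor N/8\rfloor$, the overlap bound makes the matrix element exponentially small in $N$.

Hence (16) equals $\sum_{y\ {\rm even}}f_ye^{-iky}+O(N^{-\infty})$. Equations (14) and (15) complete the proof. ∎

We next consider the change of shape. For the Heisenberg ladder it is found numerically near $\alpha\simeq0.54$ [3,7]. Our $\delta$ is not explicit, and we do not prove that transition. The same phenomenon can, however, be obtained exactly from $H_*$. Let $K_b$ be the sum of the $h_{b'}$ with $b'$ within distance 3 of $b$. For $\mu\ge0$ put

$$
H^{(\mu)}=H_*+\frac{\mu}{12}\sum_b\big(K_b-\tfrac43\big)h_b\big(K_b-\tfrac43\big).
$$

This Hamiltonian is isotropic and translation invariant, and each term acts on at most ten sites.

**Theorem 4.** *For odd $N\ge5$, the state $|k\rangle$ is an eigenvector of $H^{(\mu)}$ with energy $p(5+4\cos2k)/12$, where $p(z)=z[1+\mu(z-\frac43)^2]$. All levels in ${\cal V}^\perp$ are at least $1/4$, while the minimum of the curve is below $1/9$. For $\mu\le9/5$ the minimum is at $k=\pm\pi/2$. For $\mu>9/5$ each well splits into two, located at*

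$$
\cos^2k=\frac{\sqrt{16-27/\mu}-1}{72}.
$$

*Proof.* If $b$ and $b'$ are at distance at least 4, then $h_b$ and $h_{b'}$ commute, and one of them annihilates $|x\rangle$. Thus $h_bK_b=h_bK$ and $K_bh_b=Kh_b$ on ${\cal V}$. Since $K$ preserves ${\cal V}$, the added sum acts there as $K(K-\frac43)^2$. The added sum is nonnegative, so the bound on ${\cal V}^\perp$ persists.

On $[1,9]$ we have $p''(z)=\mu(6z-\frac{16}3)\ge0$. Moreover $p'(1)=1-5\mu/9$, $p'(\frac43)=1$ and $p(\frac43)=\frac43$. The minimum is therefore less than $4/3$. It lies at $z=1$ for $\mu\le9/5$, and otherwise at the root $z=(8+\sqrt{16-27/\mu})/9$ of $p'$. Finally, $z=1+8\cos^2k$. ∎

We now turn to the PBC and show that the Möbius dispersion determines the gap.

**Theorem 5.** *For even $N\ge6$, both $H_*$ and $H_0$ have kernel ${\cal V}$ and gap at least $1/6$. Their levels of spin $S$ are at least $S/6$.*

*Conversely, fix $k_1,\dots,k_m$ and let $N\to\infty$ with $N\equiv m \pmod 2$. Then $H_*$ has a level of spin $m/2$ within $O(1/N)$ of $\sum_i\varepsilon(k_i)$.*

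*Proof.* The first part follows from (6) and the lemma.

For the second, put $L=\lfloor N/(4m)\rfloor$. Take $m$ consecutive arcs of $2L+1$ sites, and cover the remaining sites with dimers. On the $i$th arc use the state

$$
\sum_{j=1}^{L-1}e^{2ik_ij}\sin(\pi j/L)\,|2j\rangle,
$$

where $|2j\rangle$ now denotes the dimer covering of the arc's sites $0,\dots,2L$ with an up spin at $2j$. The product $\Psi$ has spin $m/2$.

Every free spin is flanked by dimers, so $H_*$ acts on each arc separately by (7). The Gram matrix $(-1/2)^{|j-j'|}$ has its spectrum in $[1/3,3]$, and the sine changes by $O(1/L)$ per step. Therefore

$$
\Big\|\Big(H_*-\sum_i\varepsilon(k_i)\Big)\Psi\Big\|=O(1/L)\,\|\Psi\| .\qquad∎
$$

Taking all $k_i=\pi/2$ shows that the constants $1/6$, $1/4$ and $S/6$ are optimal for $H_*$. Its even-ring gap converges to $1/6=2\min_k\varepsilon(k)$, and its critical magnetic field is exactly $1/6$. For the MG ladder, the lower bound $1/6$ may be compared with the numerical value of about $0.23$ [6].

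One qualification concerns bound states. Theorem 5 excludes, for $H_*$, a pair bound below twice the spinon gap. It does not exclude binding at higher energies, such as that found for $H_0$ near momentum $\pi/2$ [2,5]. The three-letter words in (12) can create further walls when two spinons touch, and we have not solved this scattering problem.

In summary, one four-spin term makes the spinon of the Möbius ladder an exact eigenstate for every odd $N\ge5$. A maximum principle places all other levels at or above the three-spinon threshold and gives the exact gap under the PBC. For the Heisenberg ladder itself, these results yield explicit bounds for all sizes at the MG point. In an interval around that point they prove the isolated, size-independent spinon curve near the band bottom. Extending the interval to include the double-well region remains open.

## References

[1] C. K. Majumdar and D. K. Ghosh, J. Math. Phys. **10**, 1388, 1399 (1969).

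[2] B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **47**, 964 (1981).

[3] K. Okunishi and N. Maeshima, arXiv:cond-mat/0104101.

[4] S. Brehmer, A. K. Kolezhuk, H.-J. Mikeska and U. Neugebauer, J. Phys.: Condens. Matter **10**, 1103 (1998).

[5] A. Lavarélo and G. Roux, arXiv:1407.3062.

[6] E. Sørensen, I. Affleck, D. Augier and D. Poilblanc, Phys. Rev. B **58**, R14701 (1998).

[7] A. Deschner and E. S. Sørensen, arXiv:1212.3632.

[8] I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988); B. Nachtergaele, Commun. Math. Phys. **175**, 565 (1996).

[9] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[10] B. Nachtergaele, R. Sims and A. Young, arXiv:2010.15337.

[11] S. Knabe, J. Stat. Phys. **52**, 627 (1988); K. S. Rai *et al.*, arXiv:2411.03680; M. Á. Rozmán, A. Molnár and N. Schuch, arXiv:2607.19078.

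[12] L. D. Faddeev and L. A. Takhtajan, Phys. Lett. A **85**, 375 (1981); F. D. M. Haldane, Phys. Rev. Lett. **66**, 1529 (1991).

[13] A. K. Kolezhuk and H.-J. Mikeska, arXiv:cond-mat/9803176; S. Brehmer *et al.*, arXiv:cond-mat/9812379.

[14] K. Krebs, F. H. Jafarpour and G. M. Schütz, New J. Phys. **5**, 145 (2003).

[15] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012). The flow originates in M. B. Hastings, Phys. Rev. B **69**, 104431 (2004).

[16] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
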